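# Flatness of spin local models for all PEL data of type D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yang–Zachos–Zhao proved that the spin local models of even orthogonal groups are flat in odd residue characteristic. We extend this to Weil restrictions along arbitrarily ramified extensions, with any choice of half-spin signs and any parahoric level. This gives a scheme-theoretic moduli description of the flat local model for every PEL datum of type D with $p>2$. The main step is to show that certain orthogonal affine Schubert varieties are cut out by linear equations in Plücker coordinates. We also show that the statement fails for $p=2$.

## 1. Introduction

### The models

Let $F_0$ be a complete discretely valued field of residue characteristic $p>2$. Let $F/F_0$ be a separable extension of degree $d$ with separable residue extension. It may be wildly ramified. Let $\pi$ be a uniformizer of $F$ and $\vartheta$ a generator of the inverse different.

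Let $(V,\psi)$ be any nondegenerate symmetric bilinear space over $F$ of dimension $2n\ge2$. Let $\mathscr L$ be a periodic self-dual chain of $O_F$-lattices in $V$. The form $\operatorname{Tr}_{F/F_0}(\vartheta\psi)$ pairs each $\Lambda\in\mathscr L$ perfectly with its dual $\Lambda^\vee$.

For an $O_{F_0}$-algebra $R$, put $\Lambda_R=\Lambda\otimes_{O_{F_0}}R$. An $R$-point of the naive local model $M^{\rm naive}$ [RZ] is a family of $O_F\otimes R$-submodules $\mathcal F_\Lambda\subset\Lambda_R$ such that:

- each $\mathcal F_\Lambda$ is locally an $R$-direct summand of rank $nd$;
- the family is compatible with inclusions and with the isomorphisms $\pi:\Lambda\to\pi\Lambda$;
- $\mathcal F_{\Lambda^\vee}=\mathcal F_\Lambda^\perp$.

We will not need the determinant condition.

The geometric generic fibre is $\prod_\varphi\operatorname{OGr}(n,V_\varphi)$, where $\varphi$ runs over the $F_0$-embeddings of $F$ in an algebraic closure. Fix any of its $2^d$ components $X=\prod_\varphi X_\varphi$, and a finite extension $E/F_0$ over which $X$ is defined. Let
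$$W\subset\textstyle\bigwedge^{nd}_E(V\otimes_{F_0}E)$$
be the linear span of the Plücker image of $X$.

Geometrically $W=\bigotimes_\varphi W_\varphi$. Here $W_\varphi\subset\bigwedge^nV_\varphi$ is the eigenspace of the Pappas–Rapoport involution [PR09, §7] that contains the Plücker lines of $X_\varphi$. Indeed, that eigenspace is an irreducible $SO(V_\varphi)$-module. Hence
$$\dim W=\Big(\tfrac12\tbinom{2n}{n}\Big)^d.\tag{1}$$

Put $W(\Lambda)=W\cap\bigwedge^{nd}\Lambda_{O_E}$. Define the closed subscheme $M^{\rm spin}\subset M^{\rm naive}_{O_E}$ by the **spin condition**
$$\textstyle\bigwedge^{nd}\mathcal F_\Lambda\subset W(\Lambda)\otimes_{O_E}R\qquad(\Lambda\in\mathscr L).$$
Its generic fibre is $X$. Let $M^{\rm loc}\subset M^{\rm spin}$ be the schematic closure of $X$.

For $d=1$ this is the spin local model of Pappas and Rapoport. For $d>1$ the definition is modelled on Smithling's strengthened spin condition for unitary groups [Sm15].

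### Previous results

For $F=F_0$, flatness was conjectured in [PR09, Conjecture 8.1]. For split $V$, topological flatness was proved by Smithling at Iwahori level [Sm11] and by Yang at all parahoric levels [Y1]. Yang then proved flatness for split $V$ [Y2]. Yang, Zachos and Zhao proved it in the quasi-split, non-split case [YZZ]. By base change these results also cover unramified $F/F_0$.

The ramified case does not reduce to these by base change. Lourenço, Richarz, Viehmann and Wedhorn [LRVW] give Tannakian moduli descriptions of v-sheaf local models for essentially tamely ramified groups. They obtain topological flatness and leave the scheme structure to later work. Orthogonal Weil restrictions are studied in [SS] through splitting models, which carry additional flags. I know of no earlier scheme-theoretic moduli description of $M^{\rm loc}$ for general ramified $F/F_0$.

### New results

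**Theorem A.** *For all $F/F_0$, $V$, $\mathscr L$ and $X$ as above, $M^{\rm spin}=M^{\rm loc}$. This scheme is flat over $O_E$ and normal, and its special fibre is geometrically reduced.*

The main theorem of [Y2] is the case where $d=1$ and $V$ is split. Our proof does not use [Y1], [Y2] or [YZZ].

More generally, let $(B,*,V,\langle\,,\rangle,O_B,\mathscr L)$ be an integral PEL datum over $\mathbb Q_p$ in the sense of [RZ, Chapter 3]. It has *type D* if $*$ is trivial on the centre of $B$ and of symplectic type on each simple factor. Choose a geometric component $X$ of the generic fibre of the naive model. Define $W$, $M^{\rm spin}$ and $M^{\rm loc}$ as above, with $\frac12\dim_{\mathbb Q_p}V$ in place of $nd$.

**Theorem B.** *The conclusions of Theorem A hold for every integral PEL datum of type D with $p>2$.*

Section 7 shows that $p>2$ is necessary, even if one adds isotropy conditions for the quadratic forms.

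### Method

Following Görtz [Gö], we study the special fibre in an affine flag variety. We show that unions of Schubert varieties are linear sections in Plücker coordinates, and that these coordinates give all sections of $\mathcal O(1)$ (Theorem 4.1). Zhu's coherence theorem then shows that the spin condition imposes exactly the linear equations of the admissible locus.

In characteristic zero, Theorem 4.1(a) reflects the known conformal embedding of $\widehat{\mathfrak{so}}_N$ at level two in $\widehat{\mathfrak{sl}}_N$ at level one. To prove it in every odd characteristic, we use the description of vertex operators by loops in a torus, due to Frenkel–Kac and Segal [FK, Se].

## 2. Reductions

Normality follows from the other assertions of Theorem A by Serre's criterion, since $X$ is smooth. The other assertions can be checked after a faithfully flat extension of discrete valuation rings, and our constructions commute with such extensions.

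Extend $O_{F_0}$ to a complete discrete valuation ring with the same uniformizer and algebraically closed residue field $k$. Then $O_F$ becomes a product of totally ramified extensions, and $W(\Lambda)$ becomes the corresponding tensor product. A tensor product of line subbundles lies in a tensor product of subbundles exactly when each factor does. So $M^{\rm spin}$ becomes a product of spin models.

We may therefore assume that **$k$ is algebraically closed and $F/F_0$ is totally ramified**. We also enlarge $E$ to contain all conjugates of $F(\sqrt\pi)$.

There is now an orthogonal decomposition
$$V=\bigoplus_{a=1}^m(Fe_a\oplus Ff_a)\oplus V_{\rm an}$$
with hyperbolic pairs $e_a,f_a$. Either $m=n$ and $V_{\rm an}=0$, or $m=n-1$ and $V_{\rm an}=F(\sqrt\pi)$ with the norm form. Let $O_{\rm an}$ be $0$ or $O_F[\sqrt\pi]$ accordingly, and put
$$\Lambda_i=\langle\pi e_1,\dots,\pi e_i,e_{i+1},\dots,e_m,f_1,\dots,f_m\rangle\oplus O_{\rm an}\qquad(0\le i\le m).$$

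By the standard classification of self-dual chains (cf. [RZ, Appendix to Chapter 3]), we may assume
$$\mathscr L=\{\pi^j\Lambda_i,\ \pi^j\Lambda_i^\vee:\ i\in I,\ j\in\mathbb Z\}$$
for a nonempty $I\subset[0,m]$. Thus $M^{\rm spin}$ is closed in $P=\prod_{i\in I}\operatorname{Gr}(nd,\Lambda_{i,O_E})$.

**Lemma 2.1.** *It suffices to prove Theorem A when $n\ge5$ and $I\subset[2,m-2]$.*

*Proof.* Add a hyperbolic plane: $V'=V\oplus Fe\oplus Ff$. Fix $c\in\{0,1\}$, and let $\mathscr L'$ be the self-dual chain generated by the lattices $\Lambda_i'=\Lambda_i\oplus\langle\pi^ce,f\rangle$, $i\in I$. Doing this twice with each value of $c$ brings us into the stated range. So it is enough to deduce the theorem for $V$ from the theorem for $V'$.

Each member of $\mathscr L'$ has the form $\Lambda\oplus\mathfrak ae\oplus\mathfrak bf$. The rule $\mathcal F_\Lambda\mapsto\mathcal F_\Lambda\oplus(\mathfrak bf)_R$ defines a morphism $j$ of naive models. Let $X'$ be the component containing $j(X)$. Since $W\wedge\det(Ff\otimes E)\subset W'$, the morphism $j$ sends $M^{\rm spin}$ to $M'^{\,\rm spin}$.

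Let $\Omega\subset M'^{\,\rm spin}$ be the open subscheme on which, for all $i\in I$,

- $\mathcal F'_{\Lambda_i'}\to(O_Ff)_R$ is surjective, and
- $\mathcal F'_{\Lambda_i'}$ meets $(O_F\pi^ce)_R$ trivially in every fibre.

It contains the image of $j$. On $\Omega$, the kernel of the first map projects isomorphically onto a rank $nd$ subbundle of $\Lambda_{i,R}$. This defines $r:\Omega\to P$, and $r\circ j$ is the inclusion of $M^{\rm spin}$.

On the generic fibre, $r$ is isotropic reduction along $Fe$, which takes Lagrangians to Lagrangians. Since $\Omega_E$ is geometrically integral and contains $j(X)$, it maps to $X$. If $\Omega$ is flat, then $r$ factors through $M^{\rm loc}$. Hence $M^{\rm spin}=M^{\rm loc}$, and this scheme is a retract of $\Omega$. Its special fibre is a retract of the reduced scheme $\Omega_k$, so it is reduced. ∎

From now through Section 5, assume $n\ge5$ and $I\subset[2,m-2]$.

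## 3. Affine flag varieties

In Sections 3 and 4 we also allow $k=\mathbb C$, for comparison. Put $K=k((t))$. Define $V^\flat$, $\Lambda_i^\flat$ and $\mathscr L^\flat$ by the formulas of Section 2, with $t$ in place of $\pi$.

A *test ring* is a finite-dimensional local $k$-algebra $R$. Closed subschemes of a finite type $k$-scheme are determined by their points over test rings. We write $\Lambda^\flat_R=\Lambda^\flat\otimes_kR$.

Let $G=\operatorname{Spin}(V^\flat)$. The stabilizer of $\Lambda^\flat_0,\dots,\Lambda^\flat_m$ is an Iwahori subgroup. Let $\mathrm{Fl}_I$ be the affine flag variety of $G$ for the parahoric stabilizing $\mathscr L^\flat$. For $i\in I$ there is a smooth projection $\rho_i:\mathrm{Fl}_I\to\mathrm{Fl}_i:=\mathrm{Fl}_{\{i\}}$. Schubert varieties, and finite unions of them, always carry the reduced structure.

The associated affine Kac–Moody algebra has type $D_n^{(1)}$ if $m=n$ and type $D_n^{(2)}$ if $m=n-1$. In both cases, $\Lambda_i^\flat$ with $2\le i\le m-2$ corresponds to a single node with dual Kac label $2$. So the ample generator $\mathcal O(1)$ of $\operatorname{Pic}(\mathrm{Fl}_i)$, which has degree one on the Schubert curve, has central charge $2$ [Zh, §2.2].

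### Quoted results

**(F1)** $\mathrm{Fl}_I$ is the direct limit of its Schubert varieties, and these are normal [PR08, Theorems 0.2 and 0.3].

**(F2)** They agree with the Kac–Moody Schubert varieties [PR08, §9]. For a Schubert variety $S\subset\mathrm{Fl}_i$, the character of $H^0(S,\mathcal O(1))$ is given by Demazure's formula, so it is independent of $k$. Restriction to smaller Schubert varieties is surjective. For $k=\mathbb C$, the space $\varinjlim_SH^0(S,\mathcal O(1))^*$ is an irreducible highest weight module. See [Ma] and [Ku, Chapter VIII].

**(F3)** In characteristic $p$, the Bott–Samelson variety of any word is Frobenius split compatibly with the subvarieties given by its subwords [Ma], [PR08, §9]. (The statement for reduced words implies the general one: every word is a subword of a power of a Coxeter word, and such powers are reduced [Sp].) Consequently, intersections of finite unions of Schubert varieties are reduced. Also, sections of an ample line bundle extend from such a union to any Schubert variety containing it [BK, 1.1.8, 1.2.1, 1.2.8].

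Let $T\subset GSO(V^\flat)$ be the maximal torus stabilizing the lines $Ke_a$ and $Kf_a$, and let $\mathsf W_0$ be the relative Weyl group. Let $\mu_\pm$ be the two geometric cocharacters of $T$ with weights in $\{0,1\}$ that have weight $0$ on $e_1,\dots,e_{n-1}$ and weight $1$ on $f_1,\dots,f_{n-1}$.

Let $\mu$ be a sum of $d$ terms from $\{\mu_+,\mu_-\}$, with image $\bar\mu$ in the translation subgroup of the Iwahori–Weyl group. The translations $t_\lambda$, $\lambda\in\mathsf W_0\bar\mu$, lie in one coset of the affine Weyl group. Let $\tau$ be the element of length zero in that coset. Define
$$\mathcal A_I=\bigcup_{\lambda\in\mathsf W_0\bar\mu}S_{\tau^{-1}t_\lambda}\subset\mathrm{Fl}_I.$$
By [HH, Theorem 1.3], this is the usual admissible locus. Clearly $\rho_i(\mathcal A_I)=\mathcal A_i$.

**(F4)** Vertexwise admissibility [HH, Theorem 1.5] says that $\mathcal A_I=\bigcap_{i\in I}\rho_i^{-1}(\mathcal A_i)$ as sets. By (F3) and smoothness of $\rho_i$, this is an equality of schemes.

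**(F5)** The coherence theorem [Zh, §2.3] applies when $\mu=\sum_j\mu_j$ is a sum of dominant minuscule coweights. It says that an ample line bundle of central charge $c$ has $\prod_jh_{\mu_j}(c)$ independent sections on the admissible locus. Here $h_{\mu_j}(c)$ is the dimension of the space of sections of the $c$-th power of the ample generator on the flag variety of $\mu_j$. For a spinor variety, $h_{\mu_\pm}(2)=\frac12\binom{2n}n$. Hence
$$h^0(\mathcal A_i,\mathcal O(1))=\Big(\tfrac12\tbinom{2n}{n}\Big)^d.\tag{2}$$

### Two lemmas

**Lemma 3.1.** *Let $R$ be a test ring. Let $(L_\Lambda)_{\Lambda\in\mathscr L}$ be a periodic chain of $R[[t]]$-lattices in $V^\flat\otimes_kR$ with $L_{\Lambda^\vee}=L_\Lambda^\vee$. Suppose its successive quotients are $R$-free of the same ranks as those of $\mathscr L^\flat$. Then there is $g\in G(R((t)))$ with $L_\Lambda=g\Lambda_R^\flat$ for all $\Lambda$.*

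*Proof.* Lifting bases of the successive quotients in one period gives $g_0\in GL(V^\flat)(R((t)))$ with $L_\Lambda=g_0\Lambda_R^\flat$. By self-duality, $s=g_0^*g_0$ is a self-adjoint unit in the order stabilizing the standard chain.

The ring $k[[t]][s]$ is commutative and finite over $k[[t]]$, and its elements are self-adjoint. By Hensel's lemma it contains a square root $a$ of $s$. Then $h=g_0a^{-1}$ is orthogonal and defines the same chain.

The reflections in $e_m+f_m$ and $te_1+f_1$ stabilize every member of $\mathscr L^\flat$. Their images under the determinant and spinor norm generate $\{\pm1\}\times K^\times/K^{\times2}$. After multiplying $h$ on the right by such reflections, its reduction over $K$ lifts to $G(K)$. Since $G\to O(V^\flat)$ is étale, $h$ lifts to $G(R((t)))$. ∎

The next lemma adapts Ramanathan's argument with split diagonals [Ra].

**Lemma 3.2.** *Suppose $\operatorname{char}k=p$. Let $Y\subset\mathrm{Fl}_i$ be a Schubert variety and $A\subset Y$ a union of Schubert varieties, with ideal sheaf $\mathcal I_A$. Then $\mathcal I_A(1)$ is globally generated.*

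*Proof.* By ampleness, it suffices to show that
$$H^0(Y,\mathcal I_A(1))\otimes H^0(Y,\mathcal O(b))\longrightarrow H^0(Y,\mathcal I_A(b+1))\tag{3}$$
is surjective for all $b\ge1$.

Write $\mathrm{Fl}_i=LG/\mathcal P$. Choose a $\mathcal P$-stable Schubert variety $Z$ so large that
$$C=\{(g\mathcal P,g'\mathcal P):g\mathcal P\in Y,\ g^{-1}g'\mathcal P\in Z\}$$
contains $Y\times Y$. The first projection makes $C$ an étale locally trivial $Z$-bundle over $Y$. So $C$ is normal, and the preimage $C_A$ of $A$ is reduced.

Concatenate reduced words for the minimal coset representatives defining $Y$ and $Z$. The resulting Bott–Samelson variety maps birationally onto $C$. The components of $C_A$ and the diagonal $\Delta_Y$ are images of subword varieties. By (F3) and [BK, 1.1.8, 1.2.1], $C$ is split compatibly with $C_A\cup\Delta_Y$.

View $s\in H^0(Y,\mathcal I_A(b+1))$ as a section of $\mathcal O(1)\boxtimes\mathcal O(b)$ on $\Delta_Y$. The schematic intersection $C_A\cap\Delta_Y$ is $\Delta_A$, so $s$ glues with the zero section on $C_A$. The glued section extends to $C$ by [BK, 1.2.8]. Its restriction to $Y\times Y$ vanishes on $A\times Y$. By the Künneth formula, it is a preimage of $s$ under (3). ∎

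## 4. Linear equations in Plücker coordinates

Fix $i\in I$ and put $N=2n$. Let
$$\Phi=\varinjlim_{L'}\textstyle\bigwedge^\bullet_k(V^\flat/L')$$
be the semi-infinite wedge space. The limit is over shrinking lattices $L'$. The transition maps are wedge products with compatibly chosen generators of $\det(L'/L'')$.

We recall the standard properties of $\Phi$. For a test ring $R$, each $R[[t]]$-lattice $L$ has a Plücker line $\det L\subset\Phi\otimes R$. Each $g\in GL(V^\flat)(R((t)))$ acts on $\Phi\otimes R$ by an operator that intertwines the wedge and contraction operators through $g$. This operator is unique up to $R^\times$, and $g\det L=\det(gL)$. Similarly, $\mathfrak{gl}(V^\flat)$ acts on $\Phi$ up to additive scalars.

For a point $y$ of $\mathrm{Fl}_i$ represented by $g$, put $\det y=\det(g\Lambda_i^\flat)$. This defines a morphism $\mathrm{Fl}_i\to\mathbb P(\Phi)$. It maps the Schubert curve isomorphically onto the line of lattices $L$ with $\Lambda_{i+1}^\flat\subsetneq L\subsetneq\Lambda_{i-1}^\flat$. Hence the hyperplane bundle pulls back to $\mathcal O(1)$.

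For a finite union $A$ of Schubert varieties, let $\langle A\rangle\subset\Phi$ be the span of the lines $\det y$, $y\in A(k)$. Since $A$ is reduced, $\langle A\rangle$ is the image of $H^0(A,\mathcal O(1))^*\to\Phi$.

**Theorem 4.1.** *Suppose $\operatorname{char}k=p>2$, and let $A\subset\mathrm{Fl}_i$ be a finite union of Schubert varieties.*

*(a) Every section of $\mathcal O(1)$ on $A$ comes from a linear form on $\Phi$. Thus $\dim\langle A\rangle=h^0(A,\mathcal O(1))$.*

*(b) For a test ring $R$, a point $y\in\mathrm{Fl}_i(R)$ lies in $A(R)$ if and only if $\det y\subset\langle A\rangle\otimes R$.*

Put
$$H_k=\varinjlim_SH^0(S,\mathcal O(1))^*,\qquad U_k=\operatorname{im}(H_k\to\Phi).$$
We will show that $H_k\to U_k$ is injective by bounding $U_k$ from below.

### Vertex operators

First consider the semi-infinite wedge space $\Phi_1$ of $K$. It is the direct sum of the charge subspaces $\Phi_1^c$, where $\Phi_1^c$ contains $t^c\wedge t^{c+1}\wedge\cdots$. Let $\sigma$, $\Gamma_-(z)$ and $\Gamma_+(z)$ be the operators induced by multiplication by
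$$t,\qquad(1-z/t)^{-1}=\sum_{j\ge0}z^jt^{-j},\qquad 1-t/z.$$
The matrix entries of $\Gamma_\pm(z)^{\pm1}$ are minors of unitriangular matrices, and they lie in $\mathbb Z[z^{\pm1}]$.

Put $\xi(z)=\sum_jz^{-j}(t^j\wedge\cdot)$ and $\xi^*(z)=\sum_jz^j\iota_j$, where $\iota_j$ is the contraction that removes $t^j$. The boson–fermion correspondence [Ka, §14.10] gives, on $\Phi_1^c$,
$$\xi(z)=z^{1-c}\sigma^{-1}\Gamma_-(z)\Gamma_+(z),\qquad \xi^*(z)=z^c\sigma\,\Gamma_-(z)^{-1}\Gamma_+(z)^{-1},\tag{4}$$
$$\Gamma_+(z)\Gamma_-(w)=(1-w/z)\,\Gamma_-(w)\Gamma_+(z).\tag{5}$$
These identities have integer coefficients, so they hold over $k$.

A $K$-basis $v_1,\dots,v_N$ of $V^\flat$ identifies $\Phi$ with the super tensor product $\Phi_1^{\otimes N}$. For $a\ne b$, let $\alpha=\alpha_{ab}$ be the coroot such that $\alpha(u)$ multiplies $v_a$ by $u$ and $v_b$ by $u^{-1}$. Let $x_\alpha$ be the elementary endomorphism $v_b\mapsto v_a$. On $\Phi$ we have
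$$x_\alpha(z):=\sum_jz^{-j}(t^jx_\alpha)=\xi_a(z)\xi_b^*(z).$$
By (4),
$$x_\alpha(z)=z\cdot\alpha(-t^{-1})\cdot\alpha\big((1-z/t)^{-1}\big)\cdot\alpha(1-t/z)\cdot\alpha(z).\tag{6}$$
The four factors are normalized as follows.

- The operator $\alpha(z)$ is multiplication by $z^{c_b-c_a}$ in multi-charge $(c_1,\dots,c_N)$.
- The two middle factors are $\Gamma_{-,a}\Gamma_{-,b}^{-1}$ and $\Gamma_{+,a}\Gamma_{+,b}^{-1}$.
- The operator $\alpha(-t^{-1})$ is $\sigma_a^{-1}\sigma_b$. The minus sign occurs because $\sigma_a$ and $\sigma_b$ are odd.

**Lemma 4.2.** *The subspace $U_k\subset\Phi$ is stable under all of $\mathfrak{sl}(V^\flat)$.*

*Proof.* We first show that
$$hU_k\subset U_k\otimes R\quad\text{for every test ring $R$ and every }h\in O(V^\flat)(R((t))).\tag{7}$$
The space $U_k$ is spanned by the lines $\det(g\Lambda_i^\flat)$ with $g\in G(K)$. By Lemma 3.1, the lattice $hg\Lambda^\flat_{i,R}$ comes from a point of $\mathrm{Fl}_i(R)$. By (F1) this point factors through a Schubert variety, so its Plücker line lies in $U_k\otimes R$. This proves (7).

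Let $v\in V^\flat$ be a nonzero isotropic vector. Choose a basis in which $v_1=v$ and $v_2$ form a hyperbolic pair orthogonal to the other basis vectors. Then $\alpha=\alpha_{12}$ takes values in $SO(V^\flat)$, and $x_\alpha=\psi(\cdot,v)v$. We apply (7) to each factor of (6).

- For $u\in U_k$, the expression $\alpha(1-t/z)\alpha(z)u$ is a Laurent polynomial in $z$. Its value at each $z\in k^\times$ lies in $U_k$, so its coefficients do too.
- Taking $R=k[z]/(z^M)$ for all $M$ shows that the coefficients of $\alpha((1-z/t)^{-1})$ preserve $U_k$.
- Taking $R=k$ shows that $\alpha(-t^{-1})$ preserves $U_k$.

So every $t^jx_\alpha$ preserves $U_k$. A given vector of $\Phi$ is killed by $t^jk[[t]]x_\alpha$ for large $j$. Therefore $Kx_\alpha$ preserves $U_k$.

The $K$-points of an isotropic smooth quadric are dense. So the only quadratic forms vanishing on all isotropic vectors of $V^\flat$ are the multiples of $\psi(v,v)$. Dually, the endomorphisms $\psi(\cdot,v)v$ span over $K$ the space $\mathfrak p$ of self-adjoint endomorphisms of trace zero. Thus $\mathfrak p$ preserves $U_k$.

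Now use an orthogonal basis, and take distinct indices $a,b,c$. The commutator of the off-diagonal self-adjoint matrices supported on $\{a,b\}$ and on $\{b,c\}$ is a nonzero skew-adjoint matrix supported on $\{a,c\}$. Hence $[\mathfrak p,\mathfrak p]=\mathfrak{so}(V^\flat)$. Since $2$ is invertible, $\mathfrak{sl}(V^\flat)=\mathfrak p\oplus\mathfrak{so}(V^\flat)$, and the lemma follows. ∎

### Counting dimensions

Give $t$ degree $2$ and the vectors $e_a,f_a$ degree $0$. If $V^\flat_{\rm an}\neq0$, give its basis vectors $1$ and $\sqrt t$ degrees $0$ and $1$. This is the grading by loop rotation.

It induces a grading of $\Phi$ with finite-dimensional pieces, normalized so that a generator $\omega$ of $\det\Lambda_i^\flat$ has degree zero. It also grades $H_k$, and $H_k\to\Phi$ respects degrees.

Choose a homogeneous $k[[t]]$-basis $v_1,\dots,v_N$ of $\Lambda_i^\flat$. Let $U_k'\subset\Phi$ be the subspace generated from $\omega$ by all the operators $t^jx_\alpha$. It is graded and stable under $\mathfrak{sl}(V^\flat)$. Lemma 4.2 gives $U_k'\subset U_k$.

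The next lemma is a form of Borcherds's integral structure on a lattice vertex algebra [Bo].

**Lemma 4.3.** *The graded dimension of $U_k'$ is independent of $k$.*

*Proof.* Let $Q$ be the coroot lattice of $SL_N$. For $\nu\in Q$, let $\omega_\nu$ be the monomial spanning $\det(\nu(t^{-1})\Lambda_i^\flat)$. Let $\Phi^0$ be the part of $\Phi$ of total charge zero. It contains $U_k'$.

Introduce series $h_a=1+\sum_{j\ge1}h_{a,j}t^{-j}$ with indeterminate coefficients. To a homogeneous linear form $\ell$ on $\Phi^0$, attach the polynomials
$$\ell_\nu(h)=\ell\big(\operatorname{diag}(h_1,\dots,h_N)\,\omega_\nu\big).$$
By the Jacobi–Trudi formula, the coefficients of $\operatorname{diag}(h)\omega_\nu$ are, up to sign, the products $s_{\lambda_1}(h_1)\cdots s_{\lambda_N}(h_N)$ of Schur functions. These form a basis of $\mathbb Z[h_{a,j}]$. So $\ell\mapsto(\ell_\nu)$ identifies the graded dual of $\Phi^0$ with $\bigoplus_{\nu\in Q}k[h_{a,j}]$.

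By (5) and (6),
$$x_{\alpha_1}(z_1)\cdots x_{\alpha_r}(z_r)\,\omega=c(z)\prod_{s=1}^r\alpha_s\big((1-z_s/t)^{-1}\big)\,\omega_\nu,\qquad\nu=\sum_s\alpha_s.$$
Here $c(z)$ is a signed monomial times the invertible series $\prod_{s<s'}(1-z_{s'}/z_s)^{(\alpha_s,\alpha_{s'})}$. Hence $\ell$ kills $U_k'$ if and only if each $\ell_\nu$ vanishes on all the products
$$\prod_s\alpha_s\big((1-z_s/t)^{-1}\big)\quad\text{with}\quad\sum_s\alpha_s=\nu.$$

These products satisfy $h_1\cdots h_N=1$, and they are Zariski dense in that locus. To see this, take $M$ factors with coroot $\alpha_{Na}$ for each $a<N$. Then $h_{a,1},\dots,h_{a,M}$ are, up to sign, the elementary symmetric functions of $M$ variables, with separate variables for each $a$. They are algebraically independent, and $M$ is arbitrary. Further factors with $z_s=0$ adjust the sum of the coroots to $\nu$.

So the graded dual of $U_k'$ is $\bigoplus_{\nu\in Q}k[h_{a,j}:a<N]$. The degrees of the variables and of the $\omega_\nu$ do not depend on $k$. ∎

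*Proof of Theorem 4.1.* By (F2), $H_{\mathbb C}$ is irreducible. The nonzero, projectively equivariant map $H_{\mathbb C}\to\Phi$ is therefore injective. Its image is generated from $\omega$ by $\mathfrak{so}(V^\flat)$, so it lies in $U'_{\mathbb C}$.

Using (F2) and Lemmas 4.2 and 4.3, we obtain in each degree
$$\dim H_k=\dim H_{\mathbb C}\le\dim U'_{\mathbb C}=\dim U'_k\le\dim U_k.$$
These dimensions are finite, so the surjection $H_k\to U_k$ is an isomorphism. By (F3), $H^0(A,\mathcal O(1))^*$ injects into $H_k$, and hence into $\Phi$. This proves (a).

In (b), the condition is clearly necessary. Suppose $\det y\subset\langle A\rangle\otimes R$. Choose a Schubert variety $Y$ containing $A$ through which $y$ factors. By (a) for $Y$, each section of $\mathcal I_A(1)$ comes from a linear form on $\Phi$. That form kills $\langle A\rangle$, so the section vanishes at $y$. By Lemma 3.2, $y\in A(R)$. ∎

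## 5. Proof of Theorem A

**Step 1: lattice chains.** The uniformizer $\pi$ satisfies an Eisenstein polynomial, so $O_F\otimes_{O_{F_0}}k=k[t]/(t^d)$ with $\pi\mapsto t$. Our bases identify $\Lambda_k$ with $\Lambda^\flat/t^d\Lambda^\flat$, compatibly with the transition maps and with $\psi$.

Let $R$ be a test ring and $(\mathcal F_\Lambda)\in M^{\rm naive}(R)$. Let $L_\Lambda\subset\Lambda_R^\flat$ be the preimage of $\mathcal F_\Lambda$. Each $\Lambda_R^\flat/L_\Lambda$ is $R$-free of rank $nd$. So the $L_\Lambda$ form a periodic chain of $R[[t]]$-lattices whose successive quotients are free of the standard ranks.

Since $\mathcal F_\Lambda$ is $O_F$-stable, its annihilators under $\psi$ and under the trace form agree. Therefore
$$L_{\Lambda^\vee}=t^dL_\Lambda^\vee.\tag{8}$$
We view $\bigwedge^{nd}(\Lambda_i^\flat/t^d\Lambda_i^\flat)$, and with it $W(\Lambda_i)_k$, as a subspace of $\Phi$. Then $\bigwedge^{nd}\mathcal F_{\Lambda_i}=\det L_{\Lambda_i}$.

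**Step 2: the translation points lift.** Consider a point $\mathcal F=\bigoplus_\varphi\mathcal F_\varphi\in X(E)$ in which each $\mathcal F_\varphi$ is spanned by one of $e_a,f_a$ for each $a$, together with an isotropic line of $V_{{\rm an},\varphi}$ if $V_{\rm an}\ne0$.

Its specialization splits along the summands $Fe_a$, $Ff_a$ and $V_{\rm an}$. In each summand it is an ideal of $k[t]/(t^d)$ or of $k[\sqrt t]/(t^d)$, so it is determined by its dimension. Let $c_a$ be the number of $\varphi$ with $f_a\in\mathcal F_\varphi$. Then the specialization is the chain $\gamma\Lambda^\flat$, where, up to units,
$$\gamma e_a=t^{c_a}e_a,\qquad\gamma f_a=t^{d-c_a}f_a,\qquad\gamma|_{V^\flat_{\rm an}}=(\sqrt t)^d.\tag{9}$$

Each $X_\varphi$ has exactly one point containing $e_1,\dots,e_{n-1}$. For this choice of $\mathcal F$, the element (9) represents $t_{\bar\mu}$, where $\mu$ is as follows.

- If $V_{\rm an}=0$, then $\mu=\sum_\varphi\mu_\varphi$, where $\mu_\varphi\in\{\mu_\pm\}$ has weight zero on the basis vectors spanning $\mathcal F_\varphi$.
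- If $V_{\rm an}\ne0$, then $\mu=d\mu_+$. Indeed, $t_{\bar\mu_+}$ is represented by the norm of $\mu_+(\sqrt t)$. This acts by $1$ on $e_a$, by $-t$ on $f_a$, and by $\pm\sqrt t$ on $V^\flat_{\rm an}$.

Fix this $\mu$. Each $w\in\mathsf W_0$ is represented by an element of $SO(V)$ that permutes the vectors $e_a,f_a$ and acts on $V_{\rm an}$ trivially or by conjugation. Applying (9) to $w\mathcal F\in X(E)$ shows that the chain $t_\lambda\Lambda^\flat$ lies in $M^{\rm loc}(k)$ for every $\lambda\in\mathsf W_0\bar\mu$.

**Step 3: the admissible locus maps to $M^{\rm loc}_k$.** Let $\mathfrak A$ and $\mathfrak A^\flat$ be the orders stabilizing $\mathscr L$ and $\mathscr L^\flat$. Our bases identify $\mathfrak A/\pi^d$ with $\mathfrak A^\flat/t^d$ as rings with involution.

Suppose $h^\flat\in SO(V^\flat)(K)$ stabilizes every member of $\mathscr L^\flat$. Lift its class to $a\in\mathfrak A$. Then $a^*a\in1+\pi^d\mathfrak A$. As $p\neq2$, the binomial series defines
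$$h=a(a^*a)^{-1/2}.$$
This is an isometry with the same reduction as $h^\flat$. Its determinant is $\pm1$ and congruent to $1$, so $h\in SO(V)$. Thus $h$ preserves $X$ and $M^{\rm loc}$. It follows that $M^{\rm loc}(k)$ is stable under $h^\flat$, and in particular under the Iwahori subgroup.

Choose a representative $\dot\tau\in GSO(V^\flat)(K)$ of $\tau$. It normalizes the Iwahori subgroup, and its multiplier has valuation $d$. To a point of $\mathrm{Fl}_I$ represented by $g$, attach the chain $(\dot\tau g\Lambda^\flat)_\Lambda$.

The open cell of $S_{\tau^{-1}t_\lambda}$ goes to the Iwahori orbit of $(t_\lambda\Lambda^\flat)_\Lambda$, which lies in $M^{\rm loc}(k)$. These cells are dense in the reduced scheme $\mathcal A_I$. So we obtain a morphism
$$\iota:\mathcal A_I\longrightarrow(M_k^{\rm loc})_{\rm red}.$$

**Step 4: identifying the linear conditions.** Points of $M^{\rm loc}$ satisfy the spin condition, and $\rho_i(\mathcal A_I)=\mathcal A_i$. Hence $\dot\tau\langle\mathcal A_i\rangle\subset W(\Lambda_i)_k$. By Theorem 4.1(a), (2) and (1), the two spaces have the same dimension. Therefore
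$$\dot\tau\langle\mathcal A_i\rangle=W(\Lambda_i)_k\qquad(i\in I).\tag{10}$$

**Step 5: conclusion.** Let $x\in M^{\rm spin}(R)$ for a test ring $R$, with lattice chain $(L_\Lambda)$. By (8), the chain $(\dot\tau^{-1}L_\Lambda)$ is self-dual. By Lemma 3.1, it comes from a point $y\in\mathrm{Fl}_I(R)$.

The spin condition and (10) give $\det\rho_i(y)\subset\langle\mathcal A_i\rangle\otimes R$ for each $i\in I$. By Theorem 4.1(b), $\rho_i(y)\in\mathcal A_i(R)$. By (F4), $y\in\mathcal A_I(R)$. So $x=\iota(y)$ is a point of $(M_k^{\rm loc})_{\rm red}$. Since $R$ and $x$ were arbitrary,
$$(M_k^{\rm loc})_{\rm red}=M_k^{\rm loc}=M_k^{\rm spin}$$
as schemes.

Let $\mathcal J$ be the ideal of $M^{\rm loc}$ in $M^{\rm spin}$, and let $\pi_E$ be a uniformizer of $E$. Since $M^{\rm loc}$ is flat and the special fibres agree, $\mathcal J=\pi_E\mathcal J$. Since the generic fibres agree, a power of $\pi_E$ kills $\mathcal J$. Hence $\mathcal J=0$. ∎

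## 6. Proof of Theorem B

The models split as products over the simple factors of $B$, so assume $B$ is simple. Let $\Pi$ generate the radical of the maximal order $O_B$.

After base change to $\breve{\mathbb Z}_p$, the order $O_B$ becomes a product of $*$-stable hereditary orders $O_\sigma$ in matrix algebras $B_\sigma$ over fields $F_\sigma$. The group $\mathcal N_\sigma$ generated by $O_\sigma^\times$ and $\Pi$ acts transitively by conjugation on the primitive idempotents of $O_\sigma$. It also acts on the $\sigma$-component of the lattice chain. By $O_B$-stability and periodicity, every point of the naive model is compatible with this action.

For each $\sigma$, choose a primitive idempotent $\varepsilon\in O_\sigma$ and $b\in\mathcal N_\sigma$ with $\varepsilon^*=b\varepsilon b^{-1}$. The line $\varepsilon^*B_\sigma\varepsilon$ is $*$-stable and is spanned by the rank one element $b\varepsilon$. Symmetric elements for a symplectic involution have even rank, so $(b\varepsilon)^*=-b\varepsilon$.

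Therefore $(x,y)\mapsto\langle x,by\rangle$ is symmetric and nondegenerate on $\varepsilon V$. It has the form $\operatorname{Tr}(\vartheta\psi_\sigma)$ for a symmetric $F_\sigma$-bilinear form $\psi_\sigma$. The dual of $\varepsilon\Lambda$ is $\varepsilon b^{-1}\Lambda^\vee$, so the lattices $\varepsilon\Lambda$ form a self-dual chain.

The rule $\mathcal F_\Lambda\mapsto(\varepsilon\mathcal F_\Lambda)_\sigma$ maps the naive PEL model to the product of the naive models of these quadratic spaces. It is a monomorphism, because $1\in O_\sigma$ is a sum of $\mathcal N_\sigma$-conjugates of $\varepsilon$. Being proper, it is a closed immersion. On generic fibres it is an isomorphism by Morita equivalence, and it identifies $X$ with a product of components $X_\sigma$.

We have $\det\mathcal F_\Lambda=\det(\varepsilon\mathcal F_\Lambda)\otimes\det((1-\varepsilon)\mathcal F_\Lambda)$. Applying this on $X$ gives
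$$W(\Lambda)\subset W_\sigma(\varepsilon\Lambda)\otimes\textstyle\bigwedge^\bullet\big((1-\varepsilon)\Lambda\big).$$
So the spin condition for $\mathcal F_\Lambda$ implies the spin condition for each $\varepsilon\mathcal F_\Lambda$.

Thus $M^{\rm spin}$ is a closed subscheme of $\prod_\sigma M_\sigma^{\rm spin}$ containing the whole generic fibre. The product is flat with reduced special fibre by Theorem A, so the two schemes are equal. The assertions follow by faithfully flat descent and Serre's criterion. ∎

## 7. Failure in residue characteristic two

Let $F=F_0$ have characteristic $0$ and residue field $k$ of characteristic $2$, and write $O=O_F$. The definition of $M^{\rm spin}$ still makes sense. Put
$$Q(x)=x_1x_4-x_2x_3,\qquad q(x,y)=\pi Q(x)-Q(y)\quad\text{on }V=F^4\oplus F^4.$$
Let $\psi$ be the polar form of $q$, which is split. Let $\mathscr L$ be generated by $\Lambda=O^4\oplus O^4$.

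**Proposition 7.1.** *For this datum, $M^{\rm spin}$ is not flat. It remains non-flat after imposing $q|_{\mathcal F_\Lambda}=0$ and $(\pi q)|_{\mathcal F_{\Lambda^\vee}}=0$.*

*Proof.* Work in the chart where $\mathcal F_\Lambda$ is the graph of a $4\times4$ matrix $T$. The two added conditions are the polynomial identities
$$Q(Tx)=\pi Q(x),\qquad Q(T^*y)=\pi Q(y).\tag{11}$$
They imply the naive conditions $T^*T=TT^*=\pi$.

A reflection stabilizing $\Lambda$ exchanges the two components of the generic fibre. So we may take $X$ to be the component whose points in this chart are the Kronecker products $T=g\otimes h$ with $\det g\det h=\pi$. The equation
$$T_{11}T_{44}=T_{22}T_{33}\tag{12}$$
holds on $X$, and hence on $M^{\rm loc}$.

Write $\bigwedge^4\Lambda=\bigoplus_jN_j$ with $N_j=\bigwedge^{4-j}O^4\otimes\bigwedge^jO^4$. The involution defining $W$ maps $N_j$ onto $\pi^{2-j}N_{4-j}$, as one sees by rescaling the first summand of $V$ by $\sqrt\pi$. Hence $W(\Lambda)_k\supset(N_0\oplus N_1)_k$. The $N_j$-component of the Plücker vector of the graph consists of the $j\times j$ minors of $T$. So over a $k$-algebra, the spin condition for $\Lambda$ holds whenever $\bigwedge^2T=0$. The same argument applies to $\Lambda^\vee$ and $T^*$.

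Now take
$$R=k[a,b,c,e]/(ab,\ ac,\ be,\ ce,\ ae+bc).$$
Set $T_{11}=a$, $T_{14}=b$, $T_{41}=c$, $T_{44}=e$, and let the other entries be zero. Then
$$Q(Tx)=(ax_1+bx_4)(cx_1+ex_4)=0,\qquad Q(T^*y)=(ey_1+by_4)(cy_1+ay_4)=0,$$
so (11) holds. The only possibly nonzero $2\times2$ minor of $T$ or $T^*$ is $ae-bc$, which vanishes because $2=0$ in $R$. So $T$ satisfies all the conditions. But $ae\ne0$ in $R$, so $T$ violates (12). ∎
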